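\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Central measures in convex cones]{Central measures and Martin boundaries for weighted paths in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Handelman and of Lecouvey and Tarrago, the extremal central measures on Littelmann paths in a Weyl chamber are indexed by the dominant part of the weight polytope. We extend this theorem to finite sets of weighted paths in an arbitrary closed convex cone, under an accessibility condition which Littelmann paths satisfy and which cannot be omitted. We also show that the full Martin boundary of the growth graph equals its minimal boundary. The same method gives all the positive $c$-harmonic functions of an irreducible walk killed outside the cone, together with the limits of its Martin kernel in every direction. This proves a conjecture of Lecouvey and Tarrago for irreducible walks, and removes the smoothness assumption from a theorem of Ignatiouk-Robert. The main new tool is a uniqueness theorem for monotone harmonic functions, proved by an entropy estimate.
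\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a complex simple Lie algebra with dominant Weyl chamber $\Delta\subset\R^d$, and let $V(\delta)$ be an irreducible module with weight polytope $K(\delta)$. Littelmann's model \cite{Li} encodes $V(\delta)$ by a finite set $B(\delta)$ of paths, and the components of its tensor powers by the concatenations which remain in $\Delta$. A probability measure on infinite concatenations is central when two beginnings with the same length and the same end are equally likely. Handelman \cite{Ha1,Ha2} proved that the extremal central measures form a space homeomorphic to $K(\delta)\cap\Delta$. Lecouvey and Tarrago \cite[Theorem 3.1]{LT} expressed these measures through Weyl characters and identified the homeomorphism with the drift. Both proofs rest on the ring structure of characters. The statement, however, makes sense for any weighted set $X$ of paths and any convex cone $\C$. In \cite[Conjecture 3.4]{LT}, its consequence for $c$-harmonic functions is conjectured to hold in that generality.

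This conjecture is an analogue in cones of the theorem of Ney and Spitzer \cite{NS}, and several cases are known. For centered walks, the positive harmonic function is unique in convex cones \cite{DRTW}; see also \cite{MS}. For walks with drift, the Martin boundary was found for half-spaces in \cite{Ig1} and for the quadrant in \cite{IL}; see also \cite{LR,NW}. Duraj \cite{Du} conjectured the answer for planar cones. The most general result we know of is due to Ignatiouk-Robert \cite{Ig3}. She obtains the limit of the Martin kernel in the directions for which a tilted walk has infinite mean exit time, and this covers all directions when the cone has a $C^1$ boundary. Her condition already fails along an edge of an octant when the two transverse coordinates of the tilted walk are negatively correlated, by the tail estimates of \cite{DW}. For the space-time problem, which is the one relevant to central measures, the half-line was treated in \cite{AD}.

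This paper has three aims. First, we show that the theorem of Lecouvey and Tarrago does not depend on representation theory: under an accessibility condition, the extremal central measures are indexed by $K\cap\C$, where $K$ is the convex hull of the steps (Theorem \ref{main}). Next, we strengthen its conclusion by proving that the paths conditioned to end at $y$ at time $N$ converge in law as soon as $y/N$ converges, however close $y$ is to the boundary of $\C$ or of $NK$. For Littelmann paths, this gives the theorem of \cite{LT} with arbitrary weights, and a ratio limit theorem for tensor power multiplicities (Corollary \ref{littelmann}). Finally, we prove the conjecture of \cite{LT} for irreducible walks, in every closed convex cone with nonempty interior and in every dimension, together with the convergence of the Martin kernel (Theorem \ref{charm}). Without irreducibility the conjecture is false.

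The proof has two steps. After an exponential change of weights, every limit of conditioned paths is described by a harmonic function which is monotone for the order defined by the cone. We then show that there is only one such function. A monotone harmonic function grows polynomially, so the associated random path has entropy $O(\log n)$ relative to the free walk. This entropy is therefore bounded on infinitely many dyadic intervals of time. On such an interval the path behaves diffusively and moves away from the boundary, and this forces any two of these random paths to have overlapping laws.

\bigskip

Section 2 sets up the framework, and Section 3 contains the statements. The uniqueness theorem is proved in Section 4. Section 5 deduces the description of central measures and applies it to Littelmann paths. Section 6 deals with $c$-harmonic functions.

\section{Probabilistic framework}

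\subsection{Weighted paths in a cone}

Let $\Lambda$ be a lattice of rank $d\geq1$ in $\R^d$. Let $\C$ be a closed convex cone with vertex $0$ and nonempty interior; we allow $\C=\R^d$. A \emph{step} is a continuous map $\gamma:[0,1]\to\R^d$ with $\gamma(0)=0$ and $\gamma(1)\in\Lambda$, and we set $\|\gamma\|=\sup|\gamma|$. We fix a finite or countable set $X$ of steps and weights $w:X\to(0,\infty)$. Ordinary lattice walks correspond to straight steps.

A \emph{path} $\tau$ is a word in $X$, identified with the concatenation of its letters. We write $l(\tau)$ for its length, $\bar\tau$ for its end and $w(\tau)$ for the product of its weights. It is \emph{admissible} if it is contained in $\C$. Since $\C+\C\subset\C$, every shuffle of two admissible words is admissible.

Let $W_n(x,y)$ be the total weight of the paths $\tau$ of length $n$ such that $x+\tau\subset\C$ and $x+\bar\tau=y$. The vertices of the growth graph form the additive semigroup
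\[
\Sigma=\{(y,n)\mid W_n(0,y)>0\}.
\]
The walk is \emph{irreducible} if for all $x,y\in\Lambda\cap\C$ we have $W_n(x,y)>0$ for some $n$.

\subsection{Central measures and bridges}

For a probability measure $P$ on paths, $P[\tau]$ denotes the probability that the path begins with $\tau$, and $S_n$ denotes the position at time $n$. Convergence of measures means convergence of every $P[\tau]$. A probability measure on infinite admissible paths is \emph{central} if, for admissible $\tau$, the ratio $P[\tau]/w(\tau)$ depends only on $(\bar\tau,l(\tau))$. It has \emph{drift} $m$ if $S_n/n\to m$ almost surely.

For $(y,N)\in\Sigma$, the \emph{bridge} $P_{y,N}$ gives probability $w(\omega)/W_N(0,y)$ to each admissible path $\omega$ of length $N$ ending at $y$. Every central measure satisfies
\begin{equation}\label{mixture}
P[\tau]=\E_P\big(P_{S_N,N}[\tau]\big),\qquad N\geq l(\tau).
\end{equation}
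When $X$ is finite, every limit point of bridges with $N\to\infty$ is a central measure. These limit points form the \emph{Martin boundary} of the growth graph, as in the ergodic method of Vershik and Kerov \cite{VK}. The extremal central measures form its \emph{minimal boundary}. Multiplying $w(\gamma)$ by $te^{\langle\theta,\bar\gamma\rangle}$, with $t>0$ and $\theta\in\R^d$, changes neither the bridges nor the central measures.

\subsection{Martin theory}\label{martin}

We use the following classical facts \cite{Dy}. Take a transient substochastic kernel on a countable set, all of whose states are accessible from a root $o$, and let $G$ be its Green function. Harmonic functions are always assumed nonnegative. A nonzero harmonic function is \emph{minimal} if every harmonic function below it is proportional to it. Every harmonic function is the integral of a unique finite measure on the set of minimal functions equal to $1$ at $o$. Each of these minimal functions is a pointwise limit of kernels $G(\cdot,y)/G(o,y)$ as $y$ leaves every finite set.

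\section{Random paths in convex cones}

\subsection{Regular faces}

Assume that $X$ is finite, and let $K$ be the convex hull of $\{\bar\gamma\mid\gamma\in X\}$. For a face $F$ of $K$, possibly $K$ itself, set $X_F=\{\gamma\in X\mid\bar\gamma\in F\}$.

\begin{definition}\label{regular}
The face $F$ is regular if $\C=\C_F\cap\D_F$, where $\C_F$ is a closed convex cone, $\D_F$ is an intersection of finitely many closed linear half-spaces (possibly none), and:
\begin{itemize}
\item[(R1)] every step of $X_F$ is contained in $\D_F$;
\item[(R2)] using steps of $X_F$ and staying in $\C_F$, one can go from $0$ to some interior point of $\C_F$, and from some interior point of $\C_F$ to $0$.
\end{itemize}
We denote by $K^{\mathrm{reg}}$ the set of points of $K\cap\C$ which lie in the relative interior of a regular face.
\end{definition}

Thus $\D_F$ collects walls which the steps of $X_F$ never cross. Regularity does not depend on the weights. If the walk is irreducible, then $K$ is regular, with $\C_K=\C$ and $\D_K=\R^d$, so that $K^{\mathrm{reg}}$ contains $\C\cap\operatorname{int}K$. If $\C=\R^d$, every face is regular.

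\subsection{Statements of the results}

\begin{theorem}\label{main}
Let $X$ be finite.
\begin{enumerate}
\item For each $m\in K^{\mathrm{reg}}$ there is exactly one central measure $P_m$ with drift $m$. It is extremal and depends continuously on $m$.
\item If $(y,N)\in\Sigma$, $N\to\infty$ and $y/N\to m\in K^{\mathrm{reg}}$, then $P_{y,N}\to P_m$.
\item Suppose that $K^{\mathrm{reg}}=K\cap\C$. Then the Martin boundary and the minimal boundary coincide, and $m\mapsto P_m$ is a homeomorphism from $K\cap\C$ onto them. Every central measure equals $\int P_m\,d\nu(m)$ for a unique probability measure $\nu$ on $K\cap\C$.
\end{enumerate}
\end{theorem}

We now specialize to Littelmann paths. For a family $t=(t_\alpha)$ of nonnegative numbers indexed by the simple roots, put $t^{\sum k_\alpha\alpha}=\prod t_\alpha^{k_\alpha}$, with $0^0=1$. Let $\chi_\lambda(t)=\sum_\beta\dim V(\lambda)_\beta\,t^{\lambda-\beta}$ be the normalized Weyl character.

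\begin{corollary}\label{littelmann}
Let $X=B(\delta)$ and $\C=\Delta$. For any positive weights, $K^{\mathrm{reg}}=K(\delta)\cap\Delta$, so that all of Theorem \ref{main} applies. For $w\equiv1$ and $m\in K(\delta)\cap\Delta$, there is $t=t(m)$ such that
\begin{equation}\label{weyl}
P_m[\tau]=\frac{t^{n\delta-\lambda}\chi_\lambda(t)}{\chi_\delta(t)^n}
\end{equation}
for every admissible $\tau$ of length $n$ ending at $\lambda$. Moreover, for such $(\lambda,n)$, the ratio of multiplicities
\[
\frac{[V(\lambda)\otimes V(\delta)^{\otimes(N-n)}:V(\lambda_N)]}{[V(\delta)^{\otimes N}:V(\lambda_N)]}
\]
converges to \eqref{weyl} whenever $V(\lambda_N)\subset V(\delta)^{\otimes N}$ and $\lambda_N/N\to m$.
\end{corollary}

Formula \eqref{weyl} is that of \cite{LT}. Asymptotics for the multiplicities themselves, away from the walls and from the boundary of the polytope, are given in \cite{TZ}. The ratio limit above needs neither restriction.

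For the last statement, $X$ may be infinite. Set $Z(\theta)=\sum_\gamma w(\gamma)e^{\langle\theta,\bar\gamma\rangle}$. Let $\Theta$ be the open set of those $\theta$ for which $\sum_\gamma w(\gamma)e^{\langle\theta,\bar\gamma\rangle+\eps\|\gamma\|}<\infty$ for some $\eps>0$. For $c>0$, a function $f:\Lambda\cap\C\to[0,\infty)$ is \emph{$c$-harmonic} if
\[
\sum_{\gamma:\ x+\gamma\subset\C}w(\gamma)f(x+\bar\gamma)=c\,f(x)\qquad\text{for all }x\in\Lambda\cap\C.
\]
Our $c$ is the quantity written $cZ$ in \cite{LT}. Let $\Hc_c$ be the convex set of $c$-harmonic functions with $f(0)=1$, and put
\[
T_c=\{Z\leq c\},\qquad G_c(x,y)=\sum_{n\geq0}c^{-n}W_n(x,y).
\]

\begin{theorem}\label{charm}
Assume that the walk is irreducible and that $Z$ attains its minimum $c_0$ at a point $\theta_0\in\Theta$. Let $c>0$ satisfy $T_c\subset\Theta$. (The last two assumptions are automatic for finite irreducible $X$.) Set $T_c^+=\{\theta\mid Z(\theta)=c,\ \nabla Z(\theta)\in\C\}$.
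\begin{enumerate}
\item If $c<c_0$, then $\Hc_c$ is empty. If $c=c_0$, it has a single element $f_{\theta_0}$.
\item If $c>c_0$ and $\theta\in T_c^+$, there is a unique $f_\theta\in\Hc_c$ such that
\begin{equation}\label{thetamono}
f_\theta(x+x')\geq e^{\langle\theta,x'\rangle}f_\theta(x)\qquad\text{for all }x,x'\in\Lambda\cap\C.
\end{equation}
The map $\theta\mapsto f_\theta$ is a homeomorphism from $T_c^+$ onto the set of extreme points of $\Hc_c$.
\item If $c>c_0$, $\theta\in T_c^+$, and $y\to\infty$ in $\Lambda\cap\C$ with $y/|y|\to\nabla Z(\theta)/|\nabla Z(\theta)|$, then
\[
G_c(x,y)/G_c(0,y)\longrightarrow f_\theta(x)\qquad\text{for all }x\in\Lambda\cap\C.
\]
Every unit vector of $\C$ is such a direction for exactly one $\theta\in T_c^+$.
\item If $X$ is finite and $m=\nabla\log Z(\theta)\in\C$, then $P_m[\tau]=w(\tau)f_\theta(\bar\tau)/Z(\theta)^{l(\tau)}$ for every admissible $\tau$.
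\end{enumerate}
\end{theorem}

Parts (1) and (2) give Conjecture 3.4 of \cite{LT} for irreducible walks. For centered walks with straight steps, uniqueness is already known from \cite{DRTW}, under weaker moment conditions.

\begin{remark}\upshape
The accessibility assumptions cannot be omitted. Both examples below have straight steps and unit weights.

(a) In the quadrant, take the steps $(0,0)$, $(1,1)$, $(-2,1)$, $(1,-2)$. Then $c_0=4$. No step leads to the origin from another point of the quadrant, so the indicator function of the origin is $1$-harmonic. Hence the conjecture fails without irreducibility.

(b) In the octant, take the steps $\pm e_1,\pm e_2,\pm e_3$, $(1,0,1)$, $(0,1,1)$, $(1,-1,2)$ and $(-1,1,2)$. This walk is irreducible. Start with $(1,0,1)$ or with $(0,1,1)$, and then alternate the last two steps in the only admissible way. At each time $N$, each of these two paths is the only admissible path to its current position. Indeed, a path with third coordinate $2N-1$ has exactly one step whose third coordinate is not $2$, and this step must come first. The two Dirac masses are therefore distinct extremal central measures, both with drift $(0,0,2)$. Hence Theorem \ref{main} can fail on a face which is not regular.
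\end{remark}

\subsection{The approach of Ignatiouk-Robert}

The idea that limits of Martin kernels are monotone comes from \cite{Ig1,Ig3}, where it is proved by the Bernoulli decomposition of Foley and McDonald \cite{FM}. Lemma \ref{insertion} below is a combinatorial, space-time version of it. Our use of translates of a minimal function is the Choquet--Deny argument, adapted to semigroups in \cite{Ig2}. In \cite{Ig3}, a monotone harmonic function is then identified with the renewal function of a ladder height process. When the mean exit time is finite, that renewal function is not harmonic, and the identification breaks down. Theorem \ref{unique} replaces it, with no condition on the exit time. Logarithmic growth of an entropy was used to select good scales, in a different Liouville problem, in \cite{BDKY}.

\section{Monotone harmonic functions}\label{secmono}

Throughout this section, $w=\mu$ is a probability measure on $X$, and we assume that:
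\begin{itemize}
\item $\sum_\gamma\mu(\gamma)e^{\eps\|\gamma\|}<\infty$ for some $\eps>0$;
\item the mean $m=\sum_\gamma\mu(\gamma)\bar\gamma$ belongs to $\C$;
\item some admissible path $\beta^+$ ends at an interior point $a^+$ of $\C$.
\end{itemize}
We write $Q$ for the law of a path with independent steps of law $\mu$, and $q_n$ for $W_n$. A function $h\geq0$ on $\Sigma$ is \emph{harmonic} if $\mathcal Qh=h$, where
\[
\mathcal Qh(x,n)=\sum_{\gamma:\ x+\gamma\subset\C}\mu(\gamma)h(x+\bar\gamma,n+1).
\]
The formula $P[\tau]=\mu(\tau)h(\bar\tau,l(\tau))$ identifies central measures with harmonic functions such that $h(0,0)=1$. We call $h$ \emph{monotone} if $h(z+u)\geq h(z)$ for all $z,u\in\Sigma$.

\begin{theorem}\label{unique}
There is at most one monotone harmonic function with $h(0,0)=1$. If it exists, it is minimal and its central measure has drift $m$.
\end{theorem}

\subsection{Lower bounds for the killed kernel}

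Let $L$ be the group generated by the differences $\bar\gamma-\bar\gamma'$ for $\gamma,\gamma'\in X$. Let $E$ be its linear span and $r=\dim E$. The coset $L_n=n\bar\gamma+L$ does not depend on $\gamma\in X$. It contains $S_n$ and is a translate of a full lattice in the affine space $nm+E$.

For $x\in\C$, the \emph{depth} $D(x)$ is the distance from $x$ to the complement of $\C$. An inequality $D(x)\geq\rho$ will include the assertion that $x\in\C$. The depth is concave and positively homogeneous, hence superadditive. Approximate $j(a^+-l(\beta^+)m)\in E$, for large $j$, by a point $v\in L$. This gives $v\in L$ and $b\geq1$ such that $D(bm+v)\geq1$. Since $m\in\C$, we get
\begin{equation}\label{tube}
D(nm+tv+\zeta)\geq t-|\zeta|\qquad\text{for }|\zeta|\leq t\leq n/b.
\end{equation}
For $\eps,R>0$, we set
\[
B_n(\eps,R)=\{y\in L_n\mid D(y)\geq\eps\sqrt n,\ |y-nm|\leq R\sqrt n\}.
\]

The walk $S_n-n\bar\gamma$ is strongly aperiodic on $L$. The local limit theorem \cite[\S7]{Sp} thus provides $C_0,\eta_0>0$ such that
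\begin{equation}\label{llt}
Q(S_k=z)\leq C_0k^{-r/2}\qquad\text{for all }k\geq1\text{ and all }z,
\end{equation}
and $Q(S_k=z)\geq\eta_0k^{-r/2}$ for $k$ large, $z\in L_k$ and $|z-km|\leq\sqrt k$.

\begin{lemma}\label{chain}
There are $\eta\in(0,1)$, $A$ and $k_0$ with the following property. If $k_0\leq k\leq n$, $y-x\in L_n$, $D(x),D(y)\geq A\sqrt k$ and $|y-x-nm|\leq n/(4\sqrt k)$, then
\[
q_n(x,y)\geq\eta^{n/k}k^{-r/2}.
\]
\end{lemma}

\begin{proof}
Let $M_k=\sup_{t\leq k}|S_t-tm|$, the supremum being over real times. Doob's inequality and the finiteness of $\sum\mu(\gamma)\|\gamma\|^2$ give $\E_QM_k^2=O(k)$. If $M_k>A_0\sqrt k$, the same supremum for one of the two halves of the path exceeds $A_0\sqrt k/2$. Condition on that half and apply \eqref{llt} to the other one. This gives
\[
Q(S_k=z,\ M_k>A_0\sqrt k)\leq CA_0^{-2}k^{-r/2}.
\]
Fix $A_0$ with $CA_0^{-2}\leq\eta_0/2$. For $k$ large, $z\in L_k$ and $|z-km|\leq\sqrt k$, the path then ends at $z$ and stays within $(A_0+1)\sqrt k$ of the segment $[0,z]$ with probability at least $\frac12\eta_0k^{-r/2}$.

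Put $p=\lfloor n/k\rfloor$ and choose integers $0=n_0<\dots<n_p=n$ with gaps $k_i\in[k,2k]$. Let $x_0=x$ and $x_p=y$. For $0<i<p$, choose $x_i\in x+L_{n_i}$ within $\sqrt k/4$ of $x+\frac{n_i}n(y-x)$. There are at least $\eta_1k^{r/2}$ choices for each $i$, and every choice satisfies $|x_i-x_{i-1}-k_im|\leq\sqrt k$. With $A=2A_0+3$, the path therefore goes from $x_{i-1}$ to $x_i$ in $k_i$ steps, staying within $A\sqrt k$ of $[x,y]$, with probability at least $\eta_2k^{-r/2}$. By concavity of $D$, such a path stays in $\C$. Summing over the choices gives $q_n(x,y)\geq(\eta_1k^{r/2})^{p-1}(\eta_2k^{-r/2})^p$, which proves the lemma.
\end{proof}

\begin{corollary}\label{lower}
Let $\eps,R>0$.
\begin{enumerate}
\item There is $\eta'>0$ such that, for $n$ large, $q_n(x,y)\geq\eta'n^{-r/2}$ whenever $y-x\in L_n$, $D(x),D(y)\geq\eps\sqrt n$ and $|y-x-nm|\leq R\sqrt n$.
\item For $n$ large, $(y,n)\in\Sigma$ for every $y\in B_n(\eps,R)$.
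\item Assume in addition that some path $\beta^-$ leads within $\C$ from an interior point $a^-$ to $0$. If $n\to\infty$, $x,y\in\Lambda\cap\C$, $y-x\in L_n$ and $(y-x)/n\to m$, then $q_n(x,y)=e^{-o(n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{chain} with $k=\lfloor sn\rfloor$, where $s=\min(1,\eps^2/A^2,1/(16R^2))$.

Put $J=\lfloor\sqrt n\rfloor$. For (2), go from $0$ to $Ja^+$ along $(\beta^+)^J$, and apply (1), with other constants, to the remaining time.

For (3), go from $x$ to $x+Ja^+$ along $(\beta^+)^J$, and from $y+Ja^-$ to $y$ along $(\beta^-)^J$. These two pieces stay in $\C$ and have weight $e^{-O(J)}$. The depths of $x+Ja^+$ and $y+Ja^-$ tend to infinity, so Lemma \ref{chain} applies to the middle piece for each fixed $k\geq k_0$. Hence $\liminf\frac1n\log q_n(x,y)\geq\frac1k\log\eta$, and we let $k\to\infty$.
\end{proof}

\subsection{Polynomial growth}

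Set $U_n=\{y\in L_n\mid|y-nm-3\sqrt n\,v|\leq\sqrt n\}$. For $n$ large, $U_n$ has at least a constant times $n^{r/2}$ points, and \eqref{tube} shows that $U_n\subset B_n(2,3|v|+1)$. By Corollary \ref{lower}(1), $\sum_{y\in U_{2n}}q_n(x,y)$ is bounded below by a positive constant for $x\in U_n$ and $n$ large. We iterate this bound, starting from a scale where Corollary \ref{lower}(2) applies. This gives $\kappa>0$ such that
\begin{equation}\label{survival}
\sum_{y\in U_N}q_N(0,y)\geq N^{-\kappa}\qquad\text{for every large power of two }N.
\end{equation}

\begin{lemma}\label{growth}
Let $h$ be monotone and harmonic with $h(0,0)=1$, and let $P$ be its central measure. There is $\kappa'$ such that $1\leq h(x,n)\leq(2+n+|x|)^{\kappa'}$ on $\Sigma$. Moreover, $P$ has drift $m$.
\end{lemma}

\begin{proof}
The lower bound follows from monotonicity. Let $N$ be the least power of two above $N_0(2+n+|x|)^3$, where $N_0$ is a large constant. Then $n\leq N/2$ and $|x-nm|\leq\sqrt N$. For $y\in U_N$,
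\[
y-x=(N-n)m+3\sqrt N\,v+\zeta\qquad\text{with }|\zeta|\leq2\sqrt N.
\]
By \eqref{tube}, $y-x\in B_{N-n}(1,6|v|+4)$. Hence $(y-x,N-n)\in\Sigma$ by Corollary \ref{lower}(2), and $h(y,N)\geq h(x,n)$. Harmonicity and \eqref{survival} now give
\[
1=\sum_yq_N(0,y)h(y,N)\geq N^{-\kappa}h(x,n),
\]
which is the upper bound.

Extend $h$ by $0$ outside $\Sigma$. The upper bound implies
\begin{equation}\label{second}
\E_Q\,h(S_n,n)^2\leq(2+n)^C.
\end{equation}
On the first $n$ steps, the density of $P$ with respect to $Q$ is at most $h(S_n,n)$. Since $Q(|S_n-nm|>\eps n)$ decays exponentially, so does $P(|S_n-nm|>\eps n)$, by the Cauchy--Schwarz inequality. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{The entropy estimate}

We first bound the number of lattice points near the boundary. Set
\[
A_n(\eps,R)=\{y\in L_n\cap\C\mid D(y)<\eps\sqrt n,\ |y-nm|\leq R\sqrt n\}.
\]

\begin{lemma}\label{layer}
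For each $R>0$ there is $C_R$ such that, for each $\eps>0$ and all large $n$, we have $\#A_n(\eps,R)\leq C_R\,\eps\,n^{r/2}$.
\end{lemma}

\begin{proof}
Let $T=2R\sqrt n$ and $y\in A_n=A_n(\eps,R)$. By \eqref{tube}, $D(y+Tv)\geq T/2$ for $n$ large. By concavity, $D(y+tv)\geq t/2$ for $0\leq t\leq T$. Put $s=\lceil2\eps\sqrt n\rceil$. Then $y+isv\notin A_n$ for every integer $1\leq i\leq T/s$, so the sets $A_n+isv$, for $0\leq i\leq T/s$, are pairwise disjoint. For $n$ large there are at least $2R/(3\eps)$ of them. They all lie in $L_n$, within $R(1+2|v|)\sqrt n$ of $nm$, and this region contains $O(n^{r/2})$ points.
\end{proof}

\begin{proposition}\label{goodtimes}
Let $P^1$ and $P^2$ be the central measures of two monotone harmonic functions. There are $\eps,R>0$ and infinitely many $n$ such that
\[
P^i\big(S_n\in B_n(\eps,R)\big)\geq\tfrac12\qquad\text{for both }i=1\text{ and }i=2.
\]
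\end{proposition}

\begin{proof}
Let $P$ be one of the two measures and $h$ its harmonic function. Put $H_n=\E_P\log h(S_n,n)$. By Jensen's inequality and \eqref{second},
\[
0\leq H_n\leq\log\E_Ph(S_n,n)\leq C\log(2+n).
\]
For $k=2^j$, let $\tilde P$ be the law of a path of length $2k$ which follows $P$ for $k$ steps and then makes $k$ independent steps of law $\mu$. On admissible paths of length $2k$, the density of $P$ with respect to $\tilde P$ is $h(S_{2k},2k)/h(S_k,k)$. Set $I_j=H_{2k}-H_k$. For any function $\phi\geq0$ of the first $2k$ steps, Jensen's inequality gives the usual entropy inequality
\begin{equation}\label{entropy}
\E_P\phi\leq I_j+\log\E_{\tilde P}e^\phi.
\end{equation}
Taking $\phi=0$ shows that $I_j\geq0$, and by telescoping $\sum_{j<J}I_j=O(J)$.

Thanks to the exponential moment, we can fix $t>0$ such that $\E_Q\exp(t|S_k-km|/\sqrt k)$ is bounded in $k$. Put $u_j=\E_P|S_k-km|/\sqrt k$, where $k=2^j$. Applying \eqref{entropy} to $\phi=t|S_{2k}-S_k-km|/\sqrt k$ yields
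\[
\sqrt2\,u_{j+1}\leq u_j+(I_j+C)/t.
\]
Summing over $j<J$ gives $\sum_{j\leq J}u_j=O(J)$.

The nonnegative numbers $I_j+u_{j+1}$, added over the two measures, thus have bounded Ces\`aro means. So there are $M>0$ and infinitely many $j$ such that $I_j\leq M$ and $u_{j+1}\leq M$ for both measures. Take such a $j$, and put $n=2^{j+1}$ and $R=4M$. Markov's inequality gives $P(|S_n-nm|>R\sqrt n)\leq1/4$.

Let $\eps\in(0,1)$. Conditioning on the first $n/2$ steps and using \eqref{llt} and Lemma \ref{layer}, we get $\tilde P(S_n\in A_n(\eps,R))\leq C'\eps$ for $n$ large, where $C'$ does not depend on $\eps$. Apply \eqref{entropy} to $\log(1/\eps)$ times the indicator of this event. We obtain
\[
P\big(S_n\in A_n(\eps,R)\big)\leq\frac{M+\log(1+C')}{\log(1/\eps)},
\]
which is at most $1/4$ for a suitable fixed $\eps$. Since $S_n\in L_n\cap\C$ almost surely under $P$, the proposition follows.
\end{proof}

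\subsection{Proof of Theorem \ref{unique}}

We first show that two monotone harmonic functions $h_1,h_2$ which are minimal and equal to $1$ at $(0,0)$ coincide. Let $\eps$, $R$ and a large $n$ be given by Proposition \ref{goodtimes}, and set
\[
V_n=\{y\in L_{2n}\mid|y-2nm-(R+2)\sqrt n\,v|\leq\sqrt n\}.
\]
For $x\in B_n(\eps,R)$ and $y\in V_n$, we have $y-x=nm+(R+2)\sqrt n\,v+\zeta$ with $|\zeta|\leq(R+1)\sqrt n$. By \eqref{tube}, $y-x\in B_n(1,R')$ for a constant $R'$, and $D(y)\geq\sqrt n$. Corollary \ref{lower} gives $(y-x,n)\in\Sigma$ and $q_n(x,y)\geq\eta'n^{-r/2}$. By monotonicity,
\[
P^i(S_{2n}=y\mid S_n=x)=q_n(x,y)\frac{h_i(y,2n)}{h_i(x,n)}\geq\eta'n^{-r/2}.
\]
Thus $P^i(S_{2n}=y)\geq\frac12\eta'n^{-r/2}$ for $i=1,2$ and every $y\in V_n$. The set $V_n$ has at least a constant times $n^{r/2}$ points. With $g_0=\min(h_1,h_2)$, it follows that
\[
\mathcal Q^{2n}g_0(0,0)=\sum_y\min_{i}P^i(S_{2n}=y)\geq\eta''>0
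\]
for infinitely many $n$. Since $\mathcal Qg_0\leq g_0$, the functions $\mathcal Q^kg_0$ decrease to a harmonic function $g$, and $g(0,0)\geq\eta''$. As $g\leq h_i$, minimality gives $g=g(0,0)h_i$ for $i=1,2$. Hence $h_1=h_2$.

It remains to show that the minimal components of a monotone function are monotone. Fix $u\in\Sigma$ and an admissible path $\pi$ leading to $u$. For a harmonic function $h$, put $h^u(z)=h(z+u)$. A step which can be taken from $z$ can also be taken from $z+u$, so $\mathcal Qh^u\leq h^u$. Following $\pi$ from $z$ gives $\mu(\pi)h^u\leq h$. Therefore $R_uh=\lim_k\mathcal Q^kh^u$ is harmonic and satisfies $R_uh\leq h^u\leq h/\mu(\pi)$. In particular, $R_u\xi=c_u(\xi)\xi$ for a scalar $c_u(\xi)$ whenever $\xi$ is minimal.

Let $h$ be monotone, with representation $h=\int\xi\,d\nu(\xi)$ as in Section \ref{martin}. By dominated convergence, $R_uh=\int c_u(\xi)\xi\,d\nu(\xi)$. Since $h^u\geq h$, the harmonic function $R_uh-h$ is nonnegative. Uniqueness of representing measures then forces $c_u\geq1$ $\nu$-almost everywhere, and so $\xi^u\geq R_u\xi\geq\xi$. As $\Sigma$ is countable, $\nu$-almost every $\xi$ is monotone. By the first part, $h$ is the only normalized function which is both minimal and monotone. The drift is given by Lemma \ref{growth}. \qed

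\section{Martin boundary of the growth graph}

\subsection{Moving a block of steps}

For a nonempty word $\pi$, let $n_\pi$ be the number of occurrences of $\pi$ as a block of consecutive steps among the first $N$ steps. The next lemma holds for any weights, and $X$ may be infinite.

\begin{lemma}\label{insertion}
Let $\tau$ and $\pi$ be admissible, with $\pi$ nonempty. For $(y,N)\in\Sigma$ with $N\geq l(\tau\pi)$, and for $t\in[0,1]$,
\[
P_{y,N}[\tau\pi]\geq t\,P_{y,N}[\tau]-l(\tau)/N-P_{y,N}(n_\pi<tN).
\]
\end{lemma}

\begin{proof}
To an admissible path $\tau\omega\pi\omega'$ with a marked occurrence of $\pi$, associate the pair $(\tau\pi\omega\omega',l(\omega))$. The new path is admissible, because $\tau\pi$ is admissible and the piece $\omega$ has been translated by $\bar\pi\in\C$. It has the same weight and the same end. The map is injective, and $l(\omega)$ takes at most $N$ values. A path beginning with $\tau$ has at least $n_\pi-l(\tau)$ occurrences which can be marked. Hence
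\[
NP_{y,N}[\tau\pi]\geq tN\big(P_{y,N}[\tau]-P_{y,N}(n_\pi<tN)\big)-l(\tau).\qedhere
\]
\end{proof}

If the steps are independent with law $\mu$, and $t<\mu(\pi)$, there are $C,\eta>0$ such that
\begin{equation}\label{hoeffding}
Q(n_\pi<tN)\leq Ce^{-\eta N}.
\end{equation}
Indeed, Hoeffding's inequality applies to the starting positions in each residue class modulo $l(\pi)$.

\subsection{Limits of bridges}

In the rest of this section $X$ is finite. Let $m\in K^{\mathrm{reg}}$ lie in the relative interior of the regular face $F$. Minimize $\theta\mapsto\sum_{\gamma\in X_F}w(\gamma)e^{\langle\theta,\bar\gamma-m\rangle}$ over the vectors parallel to $F$. After multiplying all the weights by a constant times $e^{\langle\theta,\bar\gamma\rangle}$, where $\theta$ is the minimizer, we may assume that the restriction $\mu$ of $w$ to $X_F$ is a probability measure with mean $m$.

Steps outside $X_F$ are called \emph{special}. By (R1), an $X_F$-path started in $\C$ stays in $\C$ if and only if it stays in $\C_F$. By (R2), all of Section \ref{secmono} applies to $(X_F,\mu,\C_F)$, and we use its notation for this triple. Replacing $\beta^+$ by a large power of itself followed by all the steps of $X_F$, we may assume that $\beta^+$ contains every step of $X_F$.

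We call a central measure $P$ \emph{$\mu$-monotone} if
\[
P[\tau\pi]\geq\mu(\pi)P[\tau]
\]
for every admissible path $\tau$ and every admissible $X_F$-path $\pi$.

\begin{proposition}\label{limits}
If $(y,N)\in\Sigma$, $N\to\infty$ and $y/N\to m$, then every limit point of $P_{y,N}$ is $\mu$-monotone.
\end{proposition}

\begin{proof}
Choose an affine function $\varphi$ which vanishes on $F$ and is at least $1$ at the ends of the special steps. A path of length $N$ ending at $y$ has at most $s_N=\lfloor N\varphi(y/N)\rfloor=o(N)$ special steps.

We first prove that
\begin{equation}\label{subexp}
W_N(0,y)\geq e^{-o(N)}.
\end{equation}
Take an admissible path $\omega_0$ leading to $(y,N)$, and let $\sigma$ be the subword formed by its special steps. Put $J=\lceil\sqrt{N(s_N+1)}\rceil$, so that $s_N=o(J)$ and $J=o(N)$. We claim that $(\beta^+)^J\sigma$ is admissible for $N$ large. It stays in $\C_F$, because $Ja^+$ has depth at least a constant times $J$ in $\C_F$. Let $\{\ell\geq0\}$ be one of the half-spaces defining $\D_F$. If $\ell(a^+)>0$, the same argument applies to it. Otherwise $\ell(\bar\gamma)=0$ for every $\gamma\in X_F$, since these numbers are nonnegative and $\beta^+$ contains every step of $X_F$. Then $\ell$ takes along $\sigma$ the same values as along the special steps of $\omega_0$, and these are nonnegative. This proves the claim.

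The path $(\beta^+)^J\sigma$ has weight at least $e^{-o(N)}$, length $N-n=o(N)$ and end $x$ with $|x|=o(N)$. The other steps of $\omega_0$ belong to $X_F$, so $y-\bar\sigma\in L_{N-l(\sigma)}$, and hence $y-x\in L_n$. Corollary \ref{lower}(3) now gives \eqref{subexp}.

Let $\pi$ be a nonempty admissible $X_F$-path, and let $t<t'<\mu(\pi)$. Take a word of length $N$ ending at $y$ with $n_\pi<tN$, and replace each of its special steps by a fixed step of $X_F$. For $N$ large, we obtain an $X_F$-word $\omega$ with $n_\pi<t'N$. The words which are sent to a given $\omega$ have total weight at most $\mu(\omega)\sum_{i\leq s_N}\binom NiC^i=\mu(\omega)e^{o(N)}$. By \eqref{hoeffding} and \eqref{subexp},
\[
P_{y,N}(n_\pi<tN)\leq e^{o(N)}Q(n_\pi<t'N)\longrightarrow0.
\]
We conclude by applying Lemma \ref{insertion} and letting $t\uparrow\mu(\pi)$.
\end{proof}

\subsection{Uniqueness on a face}

\begin{proposition}\label{face}
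There is at most one $\mu$-monotone central measure. If it exists, it has drift $m$.
\end{proposition}

\begin{proof}
Let $P$ be such a measure. It suffices to show that almost surely no step is special. Indeed, $P$ then comes from a monotone harmonic function for $(X_F,\mu,\C_F)$, and Theorem \ref{unique} applies. We use the fact that two admissible words which differ by a permutation of their letters have the same probability.

We first bound the number of special steps. Let $\tau=\tau_1\cdots\tau_M$ be admissible, where each factor contains exactly one special step. Let $\pi=\pi_0\cdots\pi_M$ be an admissible $X_F$-path of length $N$, cut into possibly empty factors. The shuffle $\pi_0\tau_1\pi_1\cdots\tau_M\pi_M$ is admissible and has probability $P[\tau\pi]\geq\mu(\pi)P[\tau]$. The positions of its special steps determine the lengths of the factors $\pi_i$. Different choices of $\pi$ and of the cuts therefore give different words of the same length. By \eqref{survival},
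\[
1\geq\binom{N+M}{M}N^{-\kappa}P[\tau]
\]
for every large power of two $N$. Thus $P[\tau]=0$ if $M>\kappa$.

Suppose now that special steps occur with positive probability. Choose a word of positive probability with the largest possible number of special steps, and cut it after the last one. We get a word $\tau\sigma$, where $\sigma$ is a special step and $P[\tau\sigma]>0$. By maximality, for every $n$,
\begin{equation}\label{stuck}
\sum_{\omega\in X_F^n}P[\tau\sigma\omega]=P[\tau\sigma].
\end{equation}
Let $\pi$ be a power of $\beta^+$ whose end has depth at least $2\|\sigma\|$ in $\C_F$. Let $\omega$ be an $X_F$-word such that $\tau\sigma\omega$ is admissible. We claim that $\tau\pi\omega\sigma$ is admissible too. It stays in $\D_F$, being a shuffle of $\tau\sigma$ and $\pi\omega$. Its piece $\omega$ has been translated by $\bar\pi-\bar\sigma$, and so stays at depth at least $\|\sigma\|$ in $\C_F$. The last step $\sigma$ therefore stays in $\C_F$ as well, which proves the claim. Consequently,
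\[
P[\tau\pi\omega\sigma]=P[\tau\sigma\omega\pi]\geq\mu(\pi)P[\tau\sigma\omega].
\]
Sum over all such $\omega$, of all lengths. The events on the left are disjoint, since $\sigma$ is the first special step after $\tau\pi$. The sum on the right is infinite by \eqref{stuck}. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $m\in K^{\mathrm{reg}}$. By Corollary \ref{lower}(2), there are vertices $(y,N)$ with $N\to\infty$ and $y/N\to m$. The bridges have limit points by compactness. By Propositions \ref{limits} and \ref{face}, they converge along every such sequence to the same central measure $P_m$, which has drift $m$. This proves (2).

If a central measure $P$ has drift $m$, then $P_{S_N,N}[\tau]\to P_m[\tau]$ almost surely, and \eqref{mixture} gives $P=P_m$. The components of any convex decomposition of $P_m$ have drift $m$, so $P_m$ is extremal. Let $m_k\to m$ in $K^{\mathrm{reg}}$, and fix $\tau$. By (2), we can choose vertices $(y_k,N_k)$ with
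\[
N_k\geq k,\qquad|y_k/N_k-m_k|\leq1/k,\qquad|P_{y_k,N_k}[\tau]-P_{m_k}[\tau]|\leq1/k.
\]
Applying (2) to this sequence gives $P_{m_k}[\tau]\to P_m[\tau]$. This proves (1).

Assume finally that $K^{\mathrm{reg}}=K\cap\C$. This set is compact and contains $y/N$ for every vertex $(y,N)$ with $N\geq1$. Hence the Martin boundary is $\{P_m\mid m\in K\cap\C\}$, and the continuous injection $m\mapsto P_m$ is a homeomorphism onto it. By compactness, (1) and (2),
\[
\max_{y:\ (y,N)\in\Sigma}\big|P_{y,N}[\tau]-P_{y/N}[\tau]\big|\longrightarrow0.
\]
If $P$ is central, \eqref{mixture} thus gives $P=\int P_m\,d\nu(m)$, where $\nu$ is a limit point of the laws of $S_N/N$. In any such representation, $\nu$ is the law of $\lim S_N/N$ under $P$, so it is unique. In particular, an extremal measure $P$ corresponds to a Dirac mass. \qed

\subsection{Littelmann paths}

We recall the following facts from \cite{Li}. The set $B(\delta)$ is generated from a path $\pi_0\subset\Delta$ ending at $\delta$ by the lowering operators $f_\alpha$. When $f_\alpha\pi$ is defined, it equals $\pi-g\alpha$ for a function $g:[0,1]\to[0,1]$ with $g(1)=1$. The ends of the paths of $B(\delta)$ are the weights of $V(\delta)$, counted with multiplicity. For $w\equiv1$, the number $W_n(\lambda,\lambda')$ is the multiplicity of $V(\lambda')$ in $V(\lambda)\otimes V(\delta)^{\otimes n}$. The same statements hold for Levi subalgebras.

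\begin{proof}[Proof of Corollary \ref{littelmann}]
Let $m\in K(\delta)\cap\Delta$ lie in the relative interior of a face $F$. Write $F$ as the set where some $\langle\xi,\cdot\rangle$ is maximal on $K(\delta)$, and let $\xi^+=s\xi$ be the dominant element in the Weyl group orbit of $\xi$. Since $m$ is dominant, $\langle\xi^+,m\rangle\geq\langle\xi,m\rangle$, so $m\in sF$. Hence $F\subset sF$, and equality holds by dimension. Thus $F=K(\delta)\cap(\delta+\operatorname{span}I)$, where $I$ is the set of simple roots orthogonal to $\xi^+$.

It follows that $X_F$ consists of the paths obtained from $\pi_0$ by the operators $f_\alpha$ with $\alpha\in I$. This is the path model of the irreducible module $V_I$ of highest weight $\delta$ for the Levi subalgebra attached to $I$. A connected component of $I$ which is orthogonal to $\delta$ gives a simple factor acting trivially on $V_I$. We remove such components from $I$, which does not change $X_F$. Set
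\[
\C_F=\{x\mid\langle x,\alpha\rangle\geq0\text{ for }\alpha\in I\},\qquad
\D_F=\{x\mid\langle x,\alpha\rangle\geq0\text{ for simple }\alpha\notin I\}.
\]
Distinct simple roots have nonpositive scalar products, so (R1) follows from the form of the operators $f_\alpha$.

If $I$ is empty, (R2) is trivial. Otherwise, the semisimple part of the Levi subalgebra acts faithfully on $V_I$, and its compact form generates a compact subgroup of $SL(V_I)$. For this group, $V_I^*$ is an exterior power of $V_I$. By the Peter--Weyl theorem, each of its irreducible representations therefore occurs in a tensor power of $V_I$. Choose one, say $U$, with strictly dominant highest weight. Then $U\subset V_I^{\otimes k}$ and $U^*\subset V_I^{\otimes k'}$ for some $k$ and $k'$, and $U\otimes V_I^{\otimes k'}$ contains the trivial representation. The tensor product rule gives $X_F$-paths in $\C_F$ from $0$ to an interior point, and from this point to a point orthogonal to $I$. Translations orthogonal to $I$ preserve $\C_F$, so (R2) holds. Thus $F$ is regular.

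Now let $w\equiv1$, and let $\mu(\gamma)\propto e^{\langle\theta,\bar\gamma\rangle}$ be the probability measure on $X_F$ with mean $m$. Put $t_\alpha=e^{-\langle\theta,\alpha\rangle}$ for $\alpha\in I$, and $t_\alpha=0$ otherwise. Then $\mu(\gamma)=t^{\delta-\bar\gamma}/\chi_\delta(t)$ on $X_F$. The tensor product rule reads
\[
\chi_\lambda\chi_\delta=\sum_{\gamma:\ \lambda+\gamma\subset\Delta}t^{\delta-\bar\gamma}\chi_{\lambda+\bar\gamma},
\]
so the right side of \eqref{weyl} defines a central measure. Recall that $V(\lambda)$ is the quotient of $U(\mathfrak n^-)$ by the left ideal generated by the powers $F_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}$ of the Chevalley generators. For dominant $\lambda'$, it is thus a graded quotient of $V(\lambda+\lambda')$, and so $\chi_{\lambda+\lambda'}(t)\geq\chi_\lambda(t)$. This shows that the measure is $\mu$-monotone, and it equals $P_m$ by Proposition \ref{face}. Finally, the ratio of multiplicities is $P_{\lambda_N,N}[\tau]$, and Theorem \ref{main}(2) applies.
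\end{proof}

\section{$c$-harmonic functions killed outside a cone}

In this section we prove Theorem \ref{charm}. Any point of $\Lambda$ is a difference of two points of $\Lambda\cap\C$. By irreducibility, the ends of the steps therefore generate $\Lambda$ as a semigroup. This has two consequences.

First, $Z$ is lower semicontinuous, strictly convex where it is finite, and tends to infinity at infinity. For $c>c_0$ with $T_c\subset\Theta$, the set $T_c$ is thus a compact, strictly convex body with smooth boundary. The map $\nabla Z/|\nabla Z|$ is a homeomorphism from $\partial T_c$ onto the unit sphere, and it sends $T_c^+$ onto the set of unit vectors of $\C$.

Secondly, $\Lambda/L$ is a finite cyclic group, generated by the class of any $\bar\gamma$. Each $y\in\Lambda$ thus belongs to $L_N$ for all $N$ in some residue class modulo its order.

If $\theta\in\Theta$ and $\nabla Z(\theta)\in\C$, all of Section \ref{secmono} applies to the probability measure
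\[
\mu_\theta(\gamma)=w(\gamma)e^{\langle\theta,\bar\gamma\rangle}/Z(\theta).
\]
A $Z(\theta)$-harmonic function $f$ gives the harmonic function $h(x,n)=e^{-\langle\theta,x\rangle}f(x)$ on $\Sigma$, and $h$ is monotone exactly when $f$ satisfies \eqref{thetamono}.

\subsection{A growth bound}

Fix $c>c_0$ with $T_c\subset\Theta$, and write $G=G_c$. From $W_n(x,y)\leq c_0^ne^{-\langle\theta_0,y-x\rangle}$, we see that $G$ is finite and that $G(x,x)$ is bounded.

Let $y\to\infty$ in $\Lambda\cap\C$ in the direction associated with $\theta\in T_c^+$. Let $m\neq0$ be the mean of $\mu_\theta$, and let $q_N$ be its killed kernel. Choose $N=|y|/|m|+O(1)$ such that $y\in L_N$. Then $y/N\to m$, and Corollary \ref{lower}(3) gives
\begin{equation}\label{green}
g(y):=e^{\langle\theta,y\rangle}G(0,y)=\sum_{N\geq0}q_N(0,y)\geq e^{-o(|y|)}.
\end{equation}

\begin{lemma}\label{harnack}
Set $\Phi_\eps(x)=\exp\big(\max_{\theta\in T_c}\langle\theta,x\rangle+\eps|x|\big)$. For each $\eps>0$ there is $C_\eps$ with the following property. If $f\geq0$ satisfies $f(0)=1$ and $\sum_{\gamma:\,x+\gamma\subset\C}w(\gamma)f(x+\bar\gamma)\leq cf(x)$ for all $x$, then $f\leq C_\eps\Phi_\eps$. Moreover, for $\eps$ small, $\sum_\gamma w(\gamma)\Phi_\eps(x+\bar\gamma)<\infty$ for all $x$.
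\end{lemma}

\begin{proof}
By \eqref{green} and compactness of the sphere, $G(0,x)\Phi_\eps(x)$ is bounded below by a positive constant on $\Lambda\cap\C$. The paths from $0$ stopped at their first visit to $x$ have total weight $G(0,x)/G(x,x)$, when each step is given weight $w/c$. Superharmonicity then gives $1\geq f(x)G(0,x)/G(x,x)$, which proves the first claim. For the second, note that $\Phi_\eps$ is submultiplicative, and cover the compact set $T_c\subset\Theta$ by finitely many small balls.
\end{proof}

\subsection{The case $c>c_0$}

Keep $y$ and $\theta$ as above. The kernels $G(\cdot,y)/G(0,y)$ satisfy the hypothesis of Lemma \ref{harnack}, with equality away from $y$. They are therefore relatively compact for pointwise convergence. By dominated convergence, every limit point $f$ belongs to $\Hc_c$. We show that $f$ satisfies \eqref{thetamono}.

Put $\rho_y(N)=q_N(0,y)/g(y)$, which is a probability distribution in $N$. For admissible $\tau$,
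\begin{equation}\label{average}
\sum_{N\geq l(\tau)}\rho_y(N)P_{y,N}[\tau]=\frac{w(\tau)}{c^{l(\tau)}}\,\frac{G(\bar\tau,y)}{G(0,y)}.
\end{equation}
The exponential moment of $\mu_\theta$ gives $q_N(0,y)\leq C^Ne^{-\eps|y|}$ for some $C,\eps>0$. In view of \eqref{green}, there is $s>0$ such that $\sum_{N\leq s|y|}\rho_y(N)\to0$. Let $\pi$ be a nonempty admissible path and let $t<\mu_\theta(\pi)$. By \eqref{hoeffding} and \eqref{green},
\[
\sum_{N>s|y|}\rho_y(N)P_{y,N}(n_\pi<tN)\leq\frac1{g(y)}\sum_{N>s|y|}Q(n_\pi<tN)\longrightarrow0.
\]
We average the inequality of Lemma \ref{insertion} against $\rho_y$, pass to the limit using \eqref{average}, and let $t\uparrow\mu_\theta(\pi)$. This gives
\[
c^{-l(\pi)}w(\pi)f(\bar\tau+\bar\pi)\geq\mu_\theta(\pi)f(\bar\tau).
\]
By irreducibility, $\bar\tau$ and $\bar\pi$ are arbitrary points of $\Lambda\cap\C$, so this is \eqref{thetamono}.

By Theorem \ref{unique}, at most one element of $\Hc_c$ satisfies \eqref{thetamono}, and it is minimal. Every unit vector of $\C$ is a limit of directions of points of $\Lambda\cap\C$. Hence $f_\theta$ exists for every $\theta\in T_c^+$, and (3) holds.

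The central measure $\tau\mapsto c^{-l(\tau)}w(\tau)f_\theta(\bar\tau)$ has drift $\nabla Z(\theta)/c$, so $\theta\mapsto f_\theta$ is injective. This map is continuous, by the diagonal argument used for Theorem \ref{main}(1). Finally, we apply Section \ref{martin} to the kernel tilted by any $\theta\in T_c$, which is substochastic. Every extreme point of $\Hc_c$ is a limit of Martin kernels. After extracting a convergent sequence of directions, (3) shows that it is one of the $f_\theta$. Since $T_c^+$ is compact, (2) follows.

\subsection{The case $c\leq c_0$}

We now work with $\mu_{\theta_0}$, which has mean $0$. If $f\in\Hc_c$, then
\[
c^N\geq W_N(0,0)=c_0^N\,q_N(0,0).
\]
By Corollary \ref{lower}(3), $q_N(0,0)=e^{-o(N)}$ along the multiples of the order of $\Lambda/L$. Hence $\Hc_c$ is empty for $c<c_0$.

As $c'\downarrow c_0$, the compact sets $T_{c'}$ decrease to $\{\theta_0\}$, so they eventually lie in $\Theta$. Take one element of $\Hc_{c'}$ for each such $c'$. These functions satisfy the hypothesis of Lemma \ref{harnack} for one fixed value $c''>c_0$. By dominated convergence, any limit point belongs to $\Hc_{c_0}$, which is therefore nonempty.

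Let $f\in\Hc_{c_0}$, and put $h(x)=e^{-\langle\theta_0,x\rangle}f(x)$, extended by $0$ outside $\C$. Lemma \ref{harnack} applies to $f$ for every $c'$ slightly larger than $c_0$. Hence $h(x)\leq C_\eps e^{\eps|x|}$ for every $\eps>0$, and so $\E_Qh(S_N)^2\leq e^{o(N)}$. Let $P$ be the central measure of $h$, and let $\pi$ be a nonempty admissible path. By the Cauchy--Schwarz inequality and \eqref{hoeffding}, $P(n_\pi<tN)\to0$ for $t<\mu_{\theta_0}(\pi)$. Averaging the inequality of Lemma \ref{insertion} by means of \eqref{mixture} gives $P[\tau\pi]\geq\mu_{\theta_0}(\pi)P[\tau]$. Thus $h$ is monotone, and it is unique by Theorem \ref{unique}. This proves (1).

For (4), the measure $\tau\mapsto w(\tau)f_\theta(\bar\tau)/Z(\theta)^{l(\tau)}$ is central, and it has drift $m$ by Theorem \ref{unique}. Since $m\in\C\cap\operatorname{int}K\subset K^{\mathrm{reg}}$, it equals $P_m$ by Theorem \ref{main}(1). \qed

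\end{document}
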